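\documentclass{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Elementary subalgebras and Quillen's category via a truncated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected, reductive group defined over $\Fp$, where $p$ is at least the Coxeter number of $G$ and does not divide the order of the fundamental group of $(G,G)$. Warner proved that the category of $\Fq$-expressible elementary subalgebras of $\Lie(G)$ is isomorphic to a full subcategory of Quillen's category of $G(\Fq)$, and to the whole category when $q=p$. We give a short, self-contained proof under the same hypotheses. We write the logarithm of a unipotent element as a linear projection of a truncated matrix logarithm, and read off its properties from the heights of roots. No Springer isomorphism is assumed to exist. We also correct the accompanying description of the orbits defined over $\Fq$.
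\end{abstract}

\maketitle

Quillen \cite{Quillen} described the spectrum of the cohomology ring of a finite group in terms of its category of elementary abelian $p$-subgroups. For a restricted Lie algebra $\g$, Carlson, Friedlander, and Pevtsova \cite{CFP} proposed elementary subalgebras as the analogous objects, and studied the variety $\mathbb{E}(r,\g)$ of those of dimension $r$. When $\g$ is the Lie algebra of a reductive group $G$, the main theorem of Warner \cite{Warner} turns this analogy into an isomorphism of categories. The purpose of this paper is to give a simpler proof of that theorem. It appears below as Theorem \ref{Main}, which contains Theorem 3.3, Proposition 3.8, and Corollary 3.9 of \cite{Warner}.

The whole difficulty is to find an equivariant bijection between unipotent and nilpotent elements which is defined over $\Fp$, preserves commutation in both directions, and takes commuting products to sums. Warner assembles such a map from three results. The first is Serre's exponential on the unipotent radical of a Borel subgroup, obtained by reduction from characteristic zero (\cite{Serre}; \cite{Seitz}, Proposition 5.3; see also \cite{BDP}, \S 6). The second is its extension to all nilpotent elements (\cite{CLN}, Theorem 3), which uses the normality of the nilpotent variety. The third is the theorem of \cite{LMT} placing commuting nilpotent elements in a common Borel subalgebra. Sobaje \cite{Sobaje1,Sobaje2} later gave constructions valid for smaller primes. These also use normality, and the commutation criterion is deduced in \cite{Sobaje1} from the smoothness of centralizers. Pevtsova and Stark (\cite{PS}, Theorem 5.2) use Sobaje's map to treat subalgebras of maximal dimension.

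We use none of these results. For a suitable representation $\rho$ and an equivariant linear projection $P$, we set
\[
L(u)=P\left(\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}\,(\rho(u)-1)^i\right).
\]
This map is globally defined and equivariant from the outset, so there is nothing to lift or extend. The truncated logarithm may fail to be additive, but the error has height at least $p$. No root has such a height, so $P$ removes the error. Bijectivity and the commutation criterion follow by looking at terms of lowest height. Apart from textbook facts about Borel subgroups and root systems, the only input is the nondegeneracy of the Killing form for $p$ greater than the Coxeter number.

The projection $P$ is due to Bardsley and Richardson (\cite{BR}, \S 9.3), who obtain a Springer isomorphism by applying it to $\rho(u)$. Maps of this kind are now called quasi-logarithms (\cite{KV}, \S 1.8; \cite{Cotner}, \S 5). The construction closest to ours is that of \cite{Sobaje2}, which includes ideas of Deligne. There the same projection is applied to powers of Lie algebra elements, in order to build exponential maps over $\mathbb{Z}_{(p)}$. We have not found the formula for $L$, or the resulting proof, in the literature. The formal step from the logarithm to the categories in \S\ref{Categories} follows Warner.

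Finally, in \S\ref{Orbits} we turn to the $G$-orbits of $\mathbb{E}(r,\g)$ defined over $\Fq$. Theorem 4.3 of \cite{Warner} asserts that they are in bijection with certain $G$-conjugacy classes of finite subgroups. Example \ref{Counter} shows that this is false as stated. Theorem \ref{OrbitThm} proves it with a coarser notion of conjugacy.

\section{Conventions and Preliminaries}\label{Prelim}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $G$ is a connected, reductive group over $k$ with Lie algebra $\g$. We write $\mathcal{U}$ for the set of unipotent elements of $G$ and $\mathcal{N}$ for the set of nilpotent elements of $\g$. Let $h=h(G)$ be the largest Coxeter number of a simple factor of $G'=(G,G)$, and let $\pi$ be the fundamental group of $G'$. As in \cite{Warner}, we assume
\begin{equation}\tag{$\star$}
p\ge h\qquad\text{and}\qquad p\nmid|\pi|.
\end{equation}

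We use the following standard facts (\cite{Borel}, \S\S 11 and 14; \cite{Bourbaki}, Chapter VI). Here $B$ denotes a Borel subgroup, $U$ its unipotent radical, and $\fu=\Lie(U)$.
\begin{enumerate}
\item[(F1)] As $B$ varies, the groups $U$ cover $\mathcal{U}$ and the algebras $\fu$ cover $\mathcal{N}$.
\item[(F2)] Any two Borel subgroups contain a common maximal torus.
\item[(F3)] For a maximal torus $T\subset B$, multiplication of the positive root subgroups, in any fixed order, is an isomorphism of varieties onto $U$.
\item[(F4)] Every root has height at most $h-1$. An irreducible root system with Coxeter number equal to the prime $p$ has type $A_{p-1}$.
\end{enumerate}
The next fact is also classical.

\begin{lemma}\label{Killing}
If $H$ is semisimple and $p>h(H)$, then the Killing form $\kappa$ of $\Lie(H)$ is nondegenerate.
\end{lemma}

\begin{proof}
The Cartan determinant of an irreducible root system is at most its Coxeter number. So the simply connected cover of $H$ is separable, and we may assume $H$ is simple and simply connected. In a Chevalley basis, $b_\alpha=\kappa(e_\alpha,e_{-\alpha})$ equals $2h^\vee$ for long roots, and $4h^\vee$ or $6h^\vee$ for short roots, where $h^\vee\le h(H)$ is the dual Coxeter number (cf.\ \cite{SS}, I.4.8). These numbers are prime to $p$, since short roots occur only when $h(H)\ge 4$. Invariance gives $\kappa(H_\alpha,H_\beta)=b_\alpha\,\alpha(H_\beta)$ for the coroots. Hence, up to sign, the discriminant of $\kappa$ is the Cartan determinant times a product of numbers $b_\alpha$. \qed
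\end{proof}

\begin{lemma}\label{Projection}
Suppose $G$ is semisimple. There exist a finite-dimensional associative $k$-algebra $A$, a homomorphism of algebraic groups $\rho:G\to A^\times$ whose differential embeds $\g$ in $A$, and a linear map $P:A\to A$ such that:
\begin{enumerate}
\item $P$ commutes with conjugation by $\rho(G)$ and is the identity on $\g$;
\item for any maximal torus $T$, the weights of $T$ on $A$ lie in the root lattice, and $P$ maps the weight space of each nonzero weight into $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F4), the simply connected cover of $G$ is $\SL_p^m\times\widetilde H$, where all simple factors of $\widetilde H$ have Coxeter number less than $p$. The kernel of the cover is central of order prime to $p$, and the center of $\SL_p$ is $\mu_p$, so the kernel lies in $\widetilde H$. Thus $G=\SL_p^m\times H$ with $H$ isogenous to $\widetilde H$. Put $\fh=\Lie(H)$ and
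\[
A=M_p(k)^m\times\End(\fh).
\]
Let $\rho$ be the natural representation on each $\SL_p$ and the adjoint representation on $H$. By Lemma \ref{Killing}, $\operatorname{ad}$ is injective on $\fh$, and $\End(\fh)$ is the direct sum of $\operatorname{ad}\fh$ and its orthogonal complement for the trace form. Let $P$ be the identity on $M_p(k)^m$ and the orthogonal projection onto $\operatorname{ad}\fh$ on $\End(\fh)$. Property 1 is clear. Property 2 holds because $P(A)=\mathfrak{gl}_p^m\oplus\fh$ differs from $\g=\mathfrak{sl}_p^m\oplus\fh$ only in weight zero. \qed
\end{proof}

Inside $A$ we have $[X,Y]=XY-YX$, $X^{[p]}=X^p$, and $\Ad_gX=\rho(g)X\rho(g)^{-1}$ for $X,Y\in\g$. Differentiating property 1 shows that $P$ commutes with $[Y,\cdot\,]$ for $Y\in\g$.

\section{The Logarithm of a Unipotent Element}\label{Logarithm}

The sets $\mathcal{U}$ and $\mathcal{N}$, and the groups $U$, are the same for $G$ and $G'$, and $G=Z(G)G'$. We may therefore assume in the proofs of this section that $G$ is semisimple. Fix $A$, $\rho$, and $P$ as in Lemma \ref{Projection}.

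\begin{definition}
Let $\ell(x)=\sum_{i=1}^{p-1}(-1)^{i-1}x^i/i$. Define a $G$-equivariant morphism $L:G\to A$ by
\[
L(g)=P\bigl(\ell(\rho(g)-1)\bigr).
\]
\end{definition}

Given $T\subset B$, let $A_{\ge j}$ be the sum of the weight spaces of $A$ whose weights have height at least $j$. Then $A_{\ge i}A_{\ge j}\subset A_{\ge i+j}$ and $P(A_{\ge j})\subset A_{\ge j}$. Lemma \ref{Projection}, (F4), and the inequality $p\ge h$ give
\begin{equation}\label{Kill}
P(A_{\ge 1})=\fu\qquad\text{and}\qquad P(A_{\ge p})=0.
\end{equation}
Let $x_\alpha$ parametrize the root subgroup of $\alpha$, and put $e_\alpha=dx_\alpha(1)$. Since $t\,x_\alpha(c)\,t^{-1}=x_\alpha(\alpha(t)c)$ for $t\in T$, we have
\begin{equation}\label{RootGroup}
\rho(x_\alpha(c))=1+ce_\alpha+\sum_{n\ge 2}c^na_{\alpha,n},\qquad a_{\alpha,n}\text{ of weight }n\alpha.
\end{equation}
It follows that $\rho(U)\subset 1+A_{\ge1}$, and hence that $L(U)\subset\fu$.

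\begin{lemma}\label{OneBorel}
Let $B$ and $B'$ be Borel subgroups containing $T$, with unipotent radicals $U$ and $U'$.
\begin{enumerate}
\item $L:U\to\fu$ is an isomorphism of varieties whose differential at $1$ is the identity. Moreover, $L(U\cap U')=\fu\cap\fu'$.
\item If $u,v\in U$ commute, then $L(uv)=L(u)+L(v)$.
\item If $u\in U$ and $Y\in\g$, then $\Ad_uY=Y$ if and only if $[Y,L(u)]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We know that $L(U\cap U')\subset\fu\cap\fu'$. The latter space has basis $\{e_\beta\}_{\beta\in\Psi}$, where $\Psi$ is the set of roots positive for both $B$ and $B'$. Order $\Psi$, and consider $u=\prod_{\alpha\in\Psi}x_\alpha(c_\alpha)\in U\cap U'$. By \eqref{RootGroup}, $L(u)$ is a polynomial in the $c_\alpha$ with no constant term and with linear part $\sum c_\alpha e_\alpha$. The coefficient of a monomial $c_{\alpha_1}\cdots c_{\alpha_n}$ has weight $\alpha_1+\cdots+\alpha_n$. So the $e_\beta$-coordinate of $L(u)$ is
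\[
c_\beta+(\text{a polynomial in the $c_\alpha$ with $\alpha$ of smaller height than $\beta$}).
\]
Solving by induction on height, we see that $(c_\alpha)\mapsto L(u)$ is an isomorphism of $\mathbb{A}^\Psi$ onto $\fu\cap\fu'$. This proves the second claim. By (F3), the case $B'=B$ proves the first.

2. The identity $\log((1+x)(1+y))=\log(1+x)+\log(1+y)$ in $\mathbb{Q}[[x,y]]$ shows that the polynomial
\[
\ell(x+y+xy)-\ell(x)-\ell(y)\in\mathbb{Z}_{(p)}[x,y]
\]
has no terms of degree less than $p$. Substituting the commuting elements $x=\rho(u)-1$ and $y=\rho(v)-1$ of $A_{\ge1}$ gives an element of $A_{\ge p}$. By \eqref{Kill}, $P$ sends it to zero.

3. Put $x=\rho(u)-1\in A_{\ge1}$, and define a linear map $D:\g\to A$ by
\[
D(Z)=P\left(\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}\sum_{a+b=i-1}x^aZ(1+x)x^b\right).
\]
If $Z\in A_{\ge j}$, then $D(Z)\equiv Z$ modulo $A_{\ge j+1}$. Taking $j$ maximal for a given $Z\ne0$, we see that $D$ is injective. Now $[Y,x]=(Y-\Ad_uY)(1+x)$, so the Leibniz rule gives
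\[
[Y,L(u)]=P\bigl([Y,\ell(x)]\bigr)=D(Y-\Ad_uY).
\]
The claim follows from the injectivity of $D$. \qed
\end{proof}

The next lemma shows that $L|_U$ is independent of our choices. Related uniqueness statements, proved differently, appear in \cite{Sobaje1} and in (\cite{BBMR}, Proposition 5.17).

\begin{lemma}\label{Unique}
Let $f:U\to\fu$ be a $T$-equivariant morphism whose differential at $1$ is the identity, and suppose $f(u^n)=nf(u)$ for all $u\in U$ and $n\ge0$. Then $f=L|_U$.
\end{lemma}

\begin{proof}
The map $\phi=f\circ(L|_U)^{-1}:\fu\to\fu$ is polynomial and $T$-equivariant. A monomial of degree $n$ can occur in it only if some root is a sum of $n$ positive roots, so $\phi$ has degree less than $p$. Fix $X\in\fu$. By Lemma \ref{OneBorel}(2) and the hypothesis on $f$, the polynomial $t\mapsto\phi(tX)-t\phi(X)$ vanishes on $\Fp$. Having degree less than $p$, it vanishes identically. Thus $\phi$ is linear, and so equals its differential, which is the identity. \qed
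\end{proof}

If $G$ is defined over $\Fp$, not necessarily split, the automorphism $a\mapsto a^p$ of $k$ induces bijections of $G(k)$ and of $\g$. We denote both by $F$. For $q=p^d$, the fixed points of $F^d$ are $G(\Fq)$ and $\g(\Fq)$.

\begin{theorem}\label{Log}
Let $G$ be connected and reductive, and assume $(\star)$. Then $L:\mathcal{U}\to\mathcal{N}$ is a $G$-equivariant bijection with the following properties.
\begin{enumerate}
\item Elements $u,v\in\mathcal{U}$ commute if and only if $[L(u),L(v)]=0$.
\item If $u,v\in\mathcal{U}$ commute, then $L(uv)=L(u)+L(v)$.
\item $L(u)^{[p]}=0$ for all $u\in\mathcal{U}$.
\item If $G$ is defined over $\Fp$, then $L\circ F=F\circ L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F1) and Lemma \ref{OneBorel}(1), $L(\mathcal{U})=\mathcal{N}$. Suppose $L(u)=L(v)$, with $u\in U$ and $v\in U'$. This common value lies in $\fu\cap\fu'$, so by (F2) and Lemma \ref{OneBorel}(1) it equals $L(w)$ for some $w\in U\cap U'$. As $L$ is injective on $U$ and on $U'$, we get $u=w=v$. Hence $L$ is a bijection, and we write $\sigma:\mathcal{N}\to\mathcal{U}$ for its inverse.

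1. By injectivity and equivariance, $uvu^{-1}=v$ if and only if $\Ad_uL(v)=L(v)$. Now apply Lemma \ref{OneBorel}(3).

2. By Lemma \ref{OneBorel}(1), the sets $\sigma(kL(u))$ and $\sigma(kL(v))$ are irreducible varieties containing $1$. By property 1, all elements of their union commute. They therefore generate a connected commutative group, which lies in a Borel subgroup. The unipotent radical of that Borel subgroup contains $u$ and $v$, so Lemma \ref{OneBorel}(2) applies.

3. If $X\in\fu$, then $X^{[p]}=X^p$ lies in $\g\cap A_{\ge p}=0$.

4. The map $F$ permutes the pairs $T\subset B$. For any such pair, $F\circ L\circ F^{-1}:U\to\fu$ is the morphism obtained from $L:F^{-1}(U)\to F^{-1}(\fu)$ by raising its coefficients to the $p$th power. It inherits the hypotheses of Lemma \ref{Unique} from $L$, so it equals $L|_U$. \qed
\end{proof}

\begin{remark}\label{Same}
The canonical Springer isomorphism used in \cite{Warner} restricts on each $\fu$ to a $B$-equivariant isomorphism onto $U$. This restriction has identity differential and is a homomorphism for the Baker--Campbell--Hausdorff law, in which the $n$th power of $X$ is $nX$. By Lemma \ref{Unique}, that isomorphism is our $\sigma$. So the definitions in the next section agree with Warner's.
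\end{remark}

\begin{remark}
Although we will not need it, $L:\mathcal{U}\to\mathcal{N}$ is an isomorphism of varieties. It is injective on tangent spaces, because the map $D$ in Lemma \ref{OneBorel} is the differential of $L$ at $u$, up to right translation. It is proper, because $G\times^BU\to\mathcal{U}$ is surjective and its composite with $L$ is the proper map $G\times^BU\cong G\times^B\fu\to\mathcal{N}$. Being also injective, $L$ is a closed immersion, and it maps onto the reduced variety $\mathcal{N}$.
\end{remark}

\section{Elementary Subalgebras and Quillen's Category}\label{Categories}

From now on $G$ is defined over $\Fp$, and $q=p^d$. For $g\in G$, write $c_g$ for conjugation by $g$.

\begin{definition}[\cite{CFP}; \cite{Warner}, \S\S 2--3]
A subalgebra $\epsilon\subset\g$ is \emph{elementary} if it is abelian and $X^{[p]}=0$ for all $X\in\epsilon$. It is \emph{$\Fq$-expressible} if, in addition, it is spanned by $\epsilon(\Fq)=\epsilon\cap\g(\Fq)$. The category $\mathcal{C}_\g(\Fq)$ has the $\Fq$-expressible subalgebras as objects. Its morphisms are the linear maps $\epsilon\to\epsilon'$ obtained by restricting $\Ad_g$ for some $g\in G(\Fq)$.
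\end{definition}

\begin{definition}[\cite{Quillen}; \cite{Warner}, \S 3]
Quillen's category $\mathcal{C}_{G(\Fq)}$ has the elementary abelian $p$-subgroups of $G(\Fq)$ as objects. Its morphisms are the homomorphisms $E\to E'$ obtained by restricting $c_g$ for some $g\in G(\Fq)$. For $u\in\mathcal{U}$ and $\lambda\in k$, put $u^\lambda=\sigma(\lambda L(u))$. An object $E$ is \emph{$\Fq$-linear} if $u^\lambda\in E$ for all $u\in E$ and $\lambda\in\Fq$.
\end{definition}

\begin{theorem}[Warner]\label{Main}
Let $G$ be a connected, reductive group defined over $\Fp$, and assume $(\star)$. The assignments
\[
\epsilon\mapsto\sigma(\epsilon(\Fq)),\qquad \Ad_g\mapsto c_g
\]
define an isomorphism from $\mathcal{C}_\g(\Fq)$ onto the full subcategory of $\Fq$-linear subgroups in $\mathcal{C}_{G(\Fq)}$. Subalgebras of dimension $r$ correspond to subgroups of rank $rd$. For $q=p$, this is an isomorphism $\mathcal{C}_\g(\Fp)\cong\mathcal{C}_{G(\Fp)}$.
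\end{theorem}

\begin{proof}
By Theorem \ref{Log}(4), $L$ is a bijection from $\mathcal{U}\cap G(\Fq)$ to $\mathcal{N}\cap\g(\Fq)$. By Theorem \ref{Log}(1) and (2), the rule $E\mapsto W=L(E)$ matches the elementary abelian $p$-subgroups of $G(\Fq)$ with the additive subgroups of $\g(\Fq)$ consisting of pairwise commuting nilpotent elements. By definition, $E$ is $\Fq$-linear exactly when $W$ is an $\Fq$-subspace. This is automatic when $q=p$.

Let $W$ be such a subspace, and let $\epsilon$ be its $k$-span. Then $\epsilon$ is abelian, so the $p$-operation is semilinear on it, and hence zero by Theorem \ref{Log}(3). Thus $\epsilon$ is $\Fq$-expressible, and $\epsilon(\Fq)=W$ because $\g=\g(\Fq)\otimes_{\Fq}k$. Conversely, if $\epsilon$ is $\Fq$-expressible, then $\epsilon(\Fq)$ is such a subspace and spans $\epsilon$. We have obtained the stated bijection on objects. If $\dim\epsilon=r$, then $|E|=|W|=p^{rd}$.

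Now let $\epsilon,\epsilon'$ correspond to $E,E'$, and let $g,g'\in G(\Fq)$. Since $L$ is equivariant and injective, and $L(E)$ spans $\epsilon$, we have
\[
\Ad_g\epsilon\subset\epsilon'\iff c_g(E)\subset E',\qquad\qquad
\Ad_g|_\epsilon=\Ad_{g'}|_\epsilon\iff c_g|_E=c_{g'}|_E.
\]
So $\Ad_g|_\epsilon\mapsto c_g|_E$ is a well-defined bijection on each set of morphisms. It plainly respects identities and composition. \qed
\end{proof}

\section{Orbits in $\mathbb{E}(r,\g)$ over $\Fq$}\label{Orbits}

The variety $\mathbb{E}(r,\g)$ is closed in the Grassmannian of $r$-planes in $\g$, and its $\Fq$-points are the $\Fq$-expressible subalgebras of dimension $r$. Let $\mathcal{S}$ be the set of $\Fq$-linear elementary abelian subgroups of rank $rd$ in $G(\Fq)$. Theorem \ref{Main} identifies $\mathcal{S}$ with $\mathbb{E}(r,\g)(\Fq)$.

For $E\in\mathcal{S}$, let $\langle E\rangle_k$ be the subgroup of $G$ generated by all $u^\lambda$ with $u\in E$ and $\lambda\in k$. Call $E,E'\in\mathcal{S}$ \emph{stably conjugate} if $\langle E\rangle_k$ and $\langle E'\rangle_k$ are conjugate under $G(k)$.

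\begin{theorem}\label{OrbitThm}
Under the hypotheses of Theorem \ref{Main}, the $G$-orbits of $\mathbb{E}(r,\g)$ defined over $\Fq$ are in bijection with the stable conjugacy classes in $\mathcal{S}$. In particular, there are finitely many of them. The number of $\Fq$-points of such an orbit is the size of its class.
\end{theorem}

\begin{proof}
If $E$ corresponds to $\epsilon$, then $\langle E\rangle_k=\sigma(\epsilon)$ by Theorem \ref{Log}. So two members of $\mathcal{S}$ are stably conjugate exactly when their subalgebras lie in the same $G$-orbit. The orbit of an $\Fq$-point is defined over $\Fq$. Conversely, an orbit defined over $\Fq$ has an $\Fq$-point by Lang's theorem (\cite{Lang}, Theorem 2), which says that a homogeneous space for a connected group over a finite field has a rational point. \qed
\end{proof}

Theorem 4.3 of \cite{Warner} makes the same assertion with conjugacy of the finite groups $E$ and $E'$ under $G(k)$ in place of stable conjugacy. Conjugate groups are stably conjugate, so the finiteness statement there remains valid, as does the resulting upper bound for the number of orbits. The converse fails, because an element carrying $\epsilon$ to $\epsilon'$ need not carry $\epsilon(\Fq)$ to $\epsilon'(\Fq)$.

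\begin{example}\label{Counter}
Let $G=\GL_4$, $p\ge5$, and $r=2$. By Lemma \ref{Unique}, $L(u)=\ell(u-1)$ for unipotent matrices $u$. Let $K_1\subset M_2(\Fq)$ be the algebra of diagonal matrices, and let $K_2\subset M_2(\Fq)$ be a subfield of order $q^2$. The groups
\[
E_i=\left\{\begin{pmatrix}I&C\\0&I\end{pmatrix}\;\middle|\;C\in K_i\right\},\qquad i=1,2,
\]
belong to $\mathcal{S}$. Some $s\in\GL_2(k)$ conjugates the $k$-span of $K_2$ to that of $K_1$. Then $\operatorname{diag}(s,s)$ conjugates $\langle E_2\rangle_k$ to $\langle E_1\rangle_k$, so the two subalgebras lie in one orbit. However, $E_1$ contains an element $u$ with $u-1$ of rank one, and $E_2$ does not. Hence $E_1$ and $E_2$ are not conjugate under $\GL_4(k)$. It follows that $\mathcal{S}$ has strictly more $G(k)$-conjugacy classes than $\mathbb{E}(2,\mathfrak{gl}_4)$ has orbits defined over $\Fq$.
\end{example}

\begin{thebibliography}{99}

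\bibitem{BDP} V. Balaji, P. Deligne, A. J. Parameswaran, On complete reducibility in characteristic $p$, \'Epijournal G\'eom. Alg\'ebrique 1 (2017), Article 3.

\bibitem{BR} P. Bardsley, R. W. Richardson, \'Etale slices for algebraic transformation groups in characteristic $p$, Proc. London Math. Soc. (3) 51 (1985), 295--317.

\bibitem{BBMR} M. Bate, S. B\"ohm, B. Martin, G. R\"ohrle, On good $A_1$ subgroups, Springer maps, and overgroups of distinguished unipotent elements in reductive groups, arXiv:2407.16379.

\bibitem{Borel} A. Borel, Linear Algebraic Groups, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem{Bourbaki} N. Bourbaki, Lie Groups and Lie Algebras, Chapters 4--6, Springer, 2002.

\bibitem{CFP} J. F. Carlson, E. M. Friedlander, J. Pevtsova, Elementary subalgebras of Lie algebras, J. Algebra 442 (2015), 155--189.

\bibitem{CLN} J. F. Carlson, Z. Lin, D. K. Nakano, Support varieties for modules over Chevalley groups and classical Lie algebras, Trans. Amer. Math. Soc. 360 (2008), 1879--1906.

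\bibitem{Cotner} S. Cotner, Springer isomorphisms over a general base scheme, arXiv:2211.08383.

\bibitem{KV} D. Kazhdan, Y. Varshavsky, Endoscopic decomposition of certain depth zero representations, in: Studies in Lie Theory, Progr. Math. 243, Birkh\"auser, 2006.

\bibitem{Lang} S. Lang, Algebraic groups over finite fields, Amer. J. Math. 78 (1956), 555--563.

\bibitem{LMT} P. Levy, G. McNinch, D. M. Testerman, Nilpotent subalgebras of semisimple Lie algebras, C. R. Math. Acad. Sci. Paris 347 (2009), 477--482.

\bibitem{PS} J. Pevtsova, J. Stark, Varieties of elementary subalgebras of maximal dimension for modular Lie algebras, arXiv:1503.01043.

\bibitem{Quillen} D. Quillen, The spectrum of an equivariant cohomology ring, I and II, Ann. of Math. 94 (1971), 549--602.

\bibitem{Seitz} G. M. Seitz, Unipotent elements, tilting modules, and saturation, Invent. Math. 141 (2000), 467--502.

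\bibitem{Serre} J.-P. Serre, Moursund Lectures, University of Oregon, 1998.

\bibitem{Sobaje1} P. Sobaje, Springer isomorphisms in characteristic $p$, arXiv:1210.4629.

\bibitem{Sobaje2} P. Sobaje, Unipotent elements and generalized exponential maps, arXiv:1708.04153.

\bibitem{SS} T. A. Springer, R. Steinberg, Conjugacy classes, in: Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131, Springer, 1970.

\bibitem{Warner} J. Warner, Rational points and orbits on the variety of elementary subalgebras, arXiv:1402.5925. Statement numbers refer to the arXiv version bearing this title.

\end{thebibliography}

\end{document}
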